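\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\vp}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbf R}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathbf E}
\newcommand{\omax}{\omega_{\max}}
\newcommand{\dpr}[2]{\langle #1,#2\rangle}

\title[A single stability threshold for Klein-Gordon waves]{A single stability threshold for standing waves of a perturbed Klein-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the $\mathcal{PT}$-symmetric Klein-Gordon equation $u_{tt}+i\be Wu_t-u_{xx}+u-|u|^{p-1}u=0$. Demirkaya, Kevrekidis, Stanislavova and Stefanov reduced the spectral stability of its positive standing waves, under a Morse index hypothesis, to the sign of a slope. We determine how this sign varies along the whole branch, for every bell-shaped $W$, every $\be>0$ and every $1<p\le5$. Stability changes at most once, the wave at the threshold is spectrally stable but orbitally unstable, and above an explicit coupling all positive frequencies are stable. The key is an inequality for the second derivative of the charge, which is strictly concave when $3\le p\le5$. The exponent $5$ is optimal.
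\end{abstract}

\maketitle

\section{Introduction}

Since the work of Bender and Boettcher \cite{BB}, invariance under simultaneous parity and time reversal has guided the construction of many wave models. One of them was proposed in \cite{DKSS} as a continuum description of oscillators coupled through their velocities. With a power nonlinearity, $p>1$, it reads
\begin{equation}\label{kg}
u_{tt}+i\be W(x)u_t-\Delta u+u-|u|^{p-1}u=0,\qquad x\in\R^d .
\end{equation}
We take $W$ real, bounded and vanishing at infinity. The model is $\mathcal{PT}$-symmetric when $W$ is even.

For $|\om|<1$, put
$$V=1-\om^2-\be\om W,\qquad A=-\p_\om V=2\om+\be W .$$
A standing wave $e^{i\om t}\vp$ solves
\begin{equation}\label{prof}
-\Delta\vp+V\vp=\vp^p .
\end{equation}
By a \emph{profile} we mean a positive, bounded $H^1$ solution of \eqref{prof}. Linearization about the wave leads to the quadratic pencil
\begin{equation}\label{pencil}
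\la^2v_1-\la Av_2+L_+v_1=0,\qquad \la^2v_2+\la Av_1+L_-v_2=0,
\end{equation}
where $L_+=-\Delta+V-p\vp^{p-1}$ and $L_-=-\Delta+V-\vp^{p-1}$.

\begin{definition}
The wave is spectrally stable if \eqref{pencil} has no nontrivial $H^2$ solution with $\Re\la>0$. It is orbitally stable if solutions $(u,u_t)$ that start close enough to $(\vp,i\om\vp)$ in $H^1\times L^2$ stay, for all $t\ge0$, in any prescribed neighborhood of $\{e^{i\vartheta}(\vp,i\om\vp):\vartheta\in\R\}$.
\end{definition}

Let $n(L_+)$ be the number of negative eigenvalues of $L_+$. For \eqref{kg}, the main result of \cite{DKSS} is the following criterion of Vakhitov-Kolokolov type.

\begin{theorem}[\cite{DKSS}]\label{old}
Let $\vp_\om$ be a smooth family of profiles with $n(L_+)=1$ and $\ker L_-=\operatorname{span}\{\vp_\om\}$. Set
$$I(\om)=\int(2\om+\be W)\vp_\om^2\,dx .$$
Then $\vp_\om$ is spectrally stable if and only if $I'(\om)\le0$.
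\end{theorem}

This does not yet say which waves are stable, since neither $n(L_+)$ nor $I$ is explicit. In \cite{DKSS} the criterion is evaluated for constant $W$ and for small $\be$, and one change of stability is observed numerically for a Gaussian $W$. The other Klein-Gordon results known to us also rely on explicit profiles or on a small parameter. For $W=0$, $d=1$ and $p<5$, scaling gives the threshold $|\om|=\frac12\sqrt{p-1}$ \cite{GSS}, and the threshold wave is orbitally unstable \cite{CP,Wu}. Ghimenti, Le Coz and Squassina \cite{GLS} treat the semiclassical limit. Csobo, Genoud, Ohta and Royer \cite{CGOR} treat a Dirac mass $W$ in certain parameter ranges.

The closest global results concern the Schr\"odinger equation on the line. McLeod, Stuart and Troy \cite{MST} proved that in an even single well the mass is monotone in the frequency when $p\le5$; see also \cite{St,FIK}. In our problem $I'$ is a difference of two positive terms and does change sign. To count its sign changes we have to control $I''$.

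In Section 2 we do this for an arbitrary bell-shaped $W$ and deduce the stability diagram. Section 3 contains examples, including one showing that the range of $p$ is optimal. Section 4 lists open questions.

\section{Main results}

Unless stated otherwise, $d=1$. We call $W$ \emph{bell-shaped} if it is $C^1$, even, nonincreasing on $[0,\infty)$, tends to $0$ at infinity and is not identically zero. Complex conjugation replaces $(\be,\om)$ by $(-\be,-\om)$, so we take $\be>0$. We write $\|\cdot\|$ for the $L^2(\R)$ norm and $\vp_0$ for the even profile at $\om=0$.

\begin{theorem}\label{main}
Let $1<p\le5$, let $\be>0$ and let $W$ be bell-shaped.
\begin{enumerate}
\item[(i)] For $-1<\om<0$, every profile is spectrally and orbitally unstable.
\item[(ii)] There is $\omax\in(0,1)$ such that there is exactly one profile $\vp_\om$ for $0<\om<\omax$, and none for $\omax\le\om<1$. On this branch, $I''<0$ at every zero of $I'$. If $3\le p\le5$, then $I''<0$ everywhere.
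\item[(iii)] There is $\om_*\in[0,\omax)$ such that, for $0<\om<\omax$, the wave $\vp_\om$ is spectrally stable if and only if $\om\ge\om_*$, and orbitally stable if and only if $\om>\om_*$.
\item[(iv)] We have $\om_*<\frac12\sqrt{p-1}$. Moreover, $\om_*=0$ if and only if $\be\ge\be_*$, where
$$\be_*^2=-\frac{\|\vp_0\|^2}{\dpr{L_+^{-1}[W\vp_0]}{W\vp_0}}\in(0,\infty).$$
Here $L_+$ is taken at $\om=0$ and inverted on even functions.
\end{enumerate}
\end{theorem}

\noindent{\bf Remark:} The new ingredients are Lemmas \ref{shape}--\ref{low}, which give the sign of $I''$. Lemma \ref{count} belongs to instability index theory \cite{BJK,LZ}, and Lemma \ref{branch}(b) is essentially known \cite{St}. Subsection \ref{dyn} follows the methods of \cite{GSS,CP,Wu}. We include the proofs to keep the paper self-contained.

\subsection{The branch and its Morse index}

\begin{lemma}\label{count}
For any profile in any dimension, the eigenvalues of \eqref{pencil} with $\Re\la>0$ are real. There are at least $n(L_+)-1$ of them, counted with multiplicity.
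\end{lemma}

\begin{proof}
Since $\vp>0$, we have $L_-\ge0$, and $0$ is a simple isolated eigenvalue with eigenfunction $\vp$. For $z=\la^2\notin(-\infty,0]$, eliminating $v_2$ gives $T(z)v_1=0$, where
$$T(z)=L_++z+zA(L_-+z)^{-1}A .$$
The spectral theorem gives $|\Im\dpr{T(z)v}{v}|\ge|\Im z|\|v\|^2$, so $z>0$. For $z>0$, the operator $T(z)-L_+\ge z$ is bounded and norm continuous in $z$. Thus $T(z)$ has positive essential spectrum, and $T(z)>0$ for large $z$. On $\{A\vp\}^\perp$ we have $T(z)\le L_++Cz$, so $n(T(z))\ge n(L_+)-1$ for small $z$. Each of these eigenvalues must cross zero.
\end{proof}

Given a profile on $\R$ with a maximum at $x=c$, define
\begin{gather*}
\si=p-1,\qquad \rho=\vp^2,\qquad q=\vp^\si,\qquad y=-\vp'/\vp,\\
P=\frac{\si^2}{\si+2}\,q,\qquad w=\frac1\si\int_c^xP,\qquad J=y'-w',\\
\D v=-\vp^{-1}L_+(\vp v)=\rho^{-1}(\rho v')'+\si qv .
\end{gather*}
Equation \eqref{prof} becomes $y'=y^2-V+q$, and $y\to\pm\sqrt{1-\om^2}$ as $x\to\pm\infty$. The function $\rho J=\vp'^2-V\vp^2+\frac2{p+1}\vp^{p+1}$ vanishes at $\pm\infty$, and direct computation gives
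\begin{equation}\label{basic}
\rho'=-2y\rho,\quad P'=-\si yP,\quad (\rho J)'=-V'\rho,\quad \D w=-\si q(y-w).
\end{equation}
Hence $J\ge0$ if $\om\ge0$, $J\le0$ if $\om\le0$, and $J\not\equiv0$ if $\om\neq0$.

\begin{lemma}\label{branch}
Let $p>1$ and let $W$ be bell-shaped.
\begin{enumerate}
\item[(a)] If $-1<\om<0$, every profile has $n(L_+)\ge2$.
\item[(b)] The first sentence of Theorem \ref{main}(ii) holds. The profile $\vp_\om$ is even, $n(L_+)=1$ and $\ker L_+=\{0\}$. Also, $I(\om)\to0$ as $\om\to\omax$.
\item[(c)] Let $X$ be the space of even $C^2$ functions with finite norm $|v(0)|+\|v'\|_\infty+\|v''\|_\infty$. For $0\le\om<\omax$, $\D$ is an isomorphism from $X$ onto the even bounded continuous functions, and $\ln\vp_\om\in X$ is smooth in $(\om,\be)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Here $w(y-w)\le0$. By \eqref{basic}, the quadratic form of $L_+$ is nonpositive on the span of $\vp w\mathbf 1_{x>c}$ and $\vp w\mathbf 1_{x<c}$. If $n(L_+)\le1$, some nonzero element of this span lies in $\ker L_+$. Being $C^1$, it is a multiple of $\vp w$. Then $y\equiv w$, which contradicts $J\not\equiv0$.

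(b) The bottom of the spectrum of $-\p_x^2+V$ is continuous and strictly decreasing in $\om\in[0,1]$. It equals $1$ at $\om=0$, and it is negative at $\om=1$ because a well on the line has a bound state. Let $\omax$ be its zero. For $\om\ge\omax$, testing \eqref{prof} with the ground state excludes profiles. For $\om<\omax$, a profile is obtained by minimizing $\int(u'^2+Vu^2)$ subject to $\|u\|_{p+1}=1$, since a symmetric decreasing minimizing sequence is precompact in $L^{p+1}$.

We turn to symmetry and uniqueness. Since $y'>0$, each profile has only one critical point. Suppose that two profiles $u,v$ and a point $a\ge0$ satisfy
$$u(a)=v(a),\qquad u'(a)>v'(a),\qquad |u'(a)|\le|v'(a)| .$$
Then $v'<0$ on $[a,\infty)$. Let $(a,b)$ be the maximal interval on which $u>v$. By \eqref{basic}, $(\rho J)_u-(\rho J)_v$ is nonincreasing there, and it is nonpositive at $a$. If $b<\infty$, it would be positive at $b$, because $u'(b)<v'(b)<0$. So $b=\infty$, and this difference vanishes on $[a,\infty)$. Therefore
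\begin{equation}\label{rigid}
|u'(a)|=|v'(a)|\quad\text{and}\quad V'\equiv0\ \text{ on }(a,\infty).
\end{equation}
If $\vp'(0)\ne0$, the pair $\vp(\pm x)$ contradicts \eqref{rigid} at $a=0$. Thus profiles are even. Two distinct even profiles satisfy $\int uv(u^\si-v^\si)=0$, so they cross at some $a>0$ with distinct negative slopes. This also contradicts \eqref{rigid}.

Suppose that $L_+$ has a nonpositive eigenvalue on odd functions. The lowest odd eigenfunction $e$ can be taken positive on $(0,\infty)$, and then
$$0\ge\int_0^\infty\vp w\,L_+e=\si\int_0^\infty q\vp(y-w)e>0,$$
which is impossible. By Sturm's theorem a second eigenfunction of $L_+$ must be odd. Since $L_+\vp=-\si\vp^p$, we get $n(L_+)=1$ and $\ker L_+=\{0\}$.

As $\om\to\omax$, the minimum above tends to $0$, and hence so does $\|\vp_\om\|_{p+1}$. We have $(1-\om^2)\|\vp\|^2\le\int\vp^{p+1}+\be\om\int W\vp^2$, and $\int W\vp^2\le\delta\|\vp\|^2+C_\delta\|\vp\|_{p+1}^2$ for each $\delta>0$. So $\|\vp_\om\|\to0$ and $I\to0$.

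(c) The operator $L_+$ is invertible on even functions. This includes $\om=0$, where its kernel is spanned by $\vp_0'$. For even bounded continuous $F$, the function $v=-\vp^{-1}L_+^{-1}(F\vp)$ satisfies $|v|\le C/\vp$ and
\begin{equation}\label{flux}
-v'(x)=\frac1{\rho(x)}\int_x^\infty\rho\,(F-\si qv).
\end{equation}
If $|v|\le C\vp^{-s}$ with $0<s\le1$, then \eqref{flux} gives $|v'|\le C(1+\vp^{\si-s})$. So either $v'$ is bounded or $s$ can be lowered by $\si$. After finitely many steps we get $v\in X$. Finally, $\phi=\ln\vp$ solves $\phi''+\phi'^2-V+e^{\si\phi}=0$. The left side is a smooth map near $\ln\vp\in X$ with derivative $\D$, so the implicit function theorem applies.
\end{proof}

\subsection{The second derivative of $I$}

From here through Subsection \ref{thr}, we take $0\le\om<\omax$ and work on $x\ge0$. Integrals without limits are over $(0,\infty)$. On this half-line,
$$V'\ge0,\qquad J\ge0,\qquad y'>0,\qquad 0\le w\le y .$$

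Put $h=-\p_\om\ln\vp_\om$ and $g=-h'$. Differentiating the equation for $\ln\vp_\om$ once and twice in $\om$ gives
$$\D h=A,\qquad \D(\p_\om h)=2+2g^2+\si^2qh^2 .$$
Since $I=2\int\rho A$, we find
\begin{equation}\label{I1}
I'=4\int\rho\,(1-Ah)
\end{equation}
and $I''=4\int\rho\,(-4h+2Ah^2-A\p_\om h)$. The operator $\D$ is symmetric for the weight $\rho$, so
$$\int\rho A\,\p_\om h=\int\rho h\,(2+2g^2+\si^2qh^2),\qquad \int\rho Ah^2=\int\rho\,(\si qh^3-2hg^2).$$
Substitution yields
\begin{equation}\label{I2}
I''=-24\int\rho h\Big(1+g^2+\frac\theta2Ph^2\Big),\qquad \theta=\frac{\si^2-4}{3\si}.
\end{equation}
The difficulty is that $h$ changes sign and need not be monotone. Call an even $C^1$ function $F$ \emph{admissible} if $F'\le0$ on $[0,\infty)$ and $\inf F>0$. For $\om>0$, $A$ is admissible.

\begin{lemma}\label{shape}
Let $F$ be admissible, $h=\D^{-1}F$ and $g=-h'$.
\begin{enumerate}
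\item[(a)] There is $x_0\in(0,\infty)$ such that $h>0$ on $[0,x_0)$ and $h<0$ on $(x_0,\infty)$. The ratio $h/w$ decreases on $(0,x_0)$, and $g>0$ on $[x_0,\infty)$.
\item[(b)] Wherever $g>0$, we have $K:=Ph-g'\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The Wronskian $Z=\rho(hw'-h'w)$ satisfies $Z'=-\rho(\si q(y-w)h+Fw)$. On a component $(a,b)$ of $\{x>0:h>0\}$ it is strictly decreasing, and $Z(b)\ge0$. So $Z>0$ on $[a,b)$, and $h/w$ decreases on $(a,b)$. If $h(a)=0$, then $Z(a)\le0$, a contradiction. Hence $a=0$ and $h(0)>0$.

Such a component exists, because $\si\int\rho qh=\int\rho F>0$. By \eqref{flux}, $g$ has a positive limit at infinity, so $x_0:=b$ is finite. Since $h\le0$ on $[x_0,\infty)$, \eqref{flux} gives $g>0$ there.

(b) The equation $\D h=F$ gives $K=F-2yg-2w'h$. Differentiating, we obtain
\begin{equation}\label{K}
(\rho K)'=\rho\,(F'-2Jg).
\end{equation}
So $\rho K$ is nonincreasing on each component $(a,b)$ of $\{g>0\}$. If $b=\infty$, then $\rho K\to0$ at $b$. If $b<\infty$, then $b<x_0$ and $g'(b)\le0$, so $K(b)>0$.
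\end{proof}

In the next two lemmas $F,h,g,x_0$ are as in Lemma \ref{shape}, and $x_1\in[0,x_0)$ is the last zero of $g$. It exists because $g(0)=0$.

\subsection{The powers $3\le p\le5$}

\begin{lemma}\label{high}
If $2\le\si\le4$, then
$$\int\rho h\ge0\qquad\text{and}\qquad\int\rho h\Big(g^2+\frac\theta2Ph^2\Big)\ge0 .$$
The first inequality is strict if $F$ is not constant.
\end{lemma}

\begin{proof}
Note that $0\le\theta\le1$. By homogeneity we may assume $g(x_0)=1$.

\emph{Step 1: reduction to $K=0$.} Let $k$ solve $k''+Pk=0$ with $k(x_0)=0$ and $k'(x_0)=-1$, and put $\ga=-k'$. The function $\Omega=gk-h\ga$ satisfies
$$\Omega(x_0)=0,\qquad \Omega'=-Kk,\qquad (h/k)'=-\Omega/k^2,$$
and $h/k\to1$ at $x_0$. To the right of $x_0$, as long as $k<0$, we get $\Omega\ge0$ and $h/k\le1$. So $k$ never returns to zero, and
$$k\le h\le0,\qquad 0<g\le\ga\qquad\text{on }[x_0,\infty).$$
To the left of $x_0$, as long as $x\ge x_1$ and $\ga>0$, we get $\Omega\ge0$, $h\ge k>0$ and $g\ge\ga$. Since $g(x_1)=0$, there is $x_2\in[x_1,x_0)$ with $\ga(x_2)=0$ and
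$$0\le k\le h,\qquad 0\le\ga\le g\qquad\text{on }[x_2,x_0].$$
Also $h>0$ on $[0,x_2]$. It therefore suffices to prove
\begin{equation}\label{red}
\int_{x_2}^\infty\rho k\ge0,\qquad \int_{x_2}^\infty\rho k\Big(\ga^2+\frac\theta2Pk^2\Big)\ge0 .
\end{equation}
Given \eqref{red}, the equality $\int\rho h=0$ forces $x_2=0$ and $h\equiv k$. Then $K\equiv0$, and \eqref{K} gives $F'\equiv0$.

\emph{Step 2: a new variable.} Define
\begin{gather*}
r=\sqrt{P/P(x_0)},\qquad \ell=-P(x_0)\int_{x_0}^xrk,\\
\mu=r'k+r\ga,\qquad G=\ga^2+\tfrac12Pk^2,\qquad \Lambda=\frac{r''}r+P=\frac{\si^2}4y^2+\frac P2-\frac\si2J .
\end{gather*}
By \eqref{basic},
$$\Lambda'=\tfrac\si2\big((\si-2)yJ+V'\big)\ge0 .$$
As $x$ moves from $x_0$ to $x_2$ (the \emph{left arc}), $\ell$ increases from $0$ to some $\ell_1$, and $r$ increases from $1$. As $x$ moves from $x_0$ to $\infty$ (the \emph{right arc}), $\ell$ increases from $0$ to some $\ell_2<\infty$, and $r\le1$. On both arcs, $\ga=\mu=G=1$ at $\ell=0$, and
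\begin{equation}\label{arcs}
\frac{d\ga}{d\ell}=-r,\qquad \frac{d\mu}{d\ell}=-\frac{\Lambda}{P(x_0)},\qquad \frac{dG}{d\ell}=-\mu .
\end{equation}

On the left arc, $\ga$ is concave in $\ell$, has slope at most $-1$, and ends at $0$. So $\ell_1\le1$ and $\ga\ge1-\ell/\ell_1$. The function $\mu$ is convex and ends at $r'k\le0$, so $\mu\le1-\ell/\ell_1$. Integration gives
\begin{equation}\label{left}
\int_{\rm left}G\,d\ell\ge\ell_1-\frac{\ell_1^2}3,\qquad \int_{\rm left}\ga^2d\ell\ge\frac{\ell_1}3 .
\end{equation}

On the right arc, $\mu$ is concave and tends to $0$. Its initial slope is the same as on the left arc, hence at most $-1/\ell_1$. So $1-\ell/\ell_2\le\mu\le1-\ell/\ell_1$, and in particular $\ell_2\le\ell_1$. The limit $\ga_\infty$ of $\ga$ satisfies $\ga_\infty^2=1-\int_{\rm right}\mu\,d\ell\ge1-\ell_1/2$. Therefore
\begin{equation}\label{right}
\begin{aligned}
\int_{\rm right}G\,d\ell&\le\ell_2-\frac{\ell_2^2}3\le\ell_1-\frac{\ell_1^2}3,\\
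\int_{\rm right}r\ga^2d\ell&=\int_{\ga_\infty}^1\ga^2d\ga\le\frac{1-\ga_\infty^2}2\le\frac{\ell_1}4 .
\end{aligned}
\end{equation}

\emph{Step 3: the weight.} Put $\epsilon=4/\si-1\in[0,1]$. Up to one positive constant, $\rho|k|\,dx=r^\epsilon|d\ell|$ on both arcs. So the first inequality in \eqref{red} follows from $\ell_2\le\ell_1$. For the second we claim that
\begin{equation}\label{young}
r^\epsilon\le\theta+\tfrac43(1-\theta)r\qquad(r>0).
\end{equation}
The right side equals $(1-\epsilon)s+\epsilon tr$, where $s=\frac{3+\epsilon}{3+3\epsilon}$ and $t=\frac{4(5+\epsilon)}{9(1+\epsilon)}$. It is thus at least $s^{1-\epsilon}t^\epsilon r^\epsilon$. Now $1/s\le1+\frac23\epsilon\le2^\epsilon$. Also $t\ge2-\epsilon\ge2^{1-\epsilon}$, because $9\epsilon^2-5\epsilon+2>0$. Hence $s^{1-\epsilon}t^\epsilon\ge1$, which proves \eqref{young}.

The function $r^\epsilon(\ga^2+\frac\theta2Pk^2)$ is at least $\theta G+(1-\theta)\ga^2$ on the left arc. By \eqref{young}, it is at most $\theta G+\frac43(1-\theta)r\ga^2$ on the right arc. Now \eqref{left} and \eqref{right} give the second inequality in \eqref{red}.
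\end{proof}

\subsection{The powers $1<p<3$}

Here $\theta<0$, and we use the extra information that $I'=0$.

\begin{lemma}\label{low}
If $0<\si<2$, then $\int\rho h>0$. If in addition $\int\rho Fh=\int\rho$, then
$$\int\rho h\Big(1+g^2+\frac\theta2Ph^2\Big)\ge\frac19\int\rho h .$$
\end{lemma}

\begin{proof}
Let $H(x)=\max_{[0,x]}h$ and $N(x)=\int_x^\infty\rho$. Since $y$ increases, $N\le\rho/(2y)$. By Lemma \ref{shape}(a), $H/w$ is nonincreasing.

\emph{Step 1: the mean of $h$.} Integrating $g'\le Ph$ over the components of $\{g>0\}$ gives $g\le\si Hw\le\si Hy$. On a component $(a,b)$ of $\{H>h\}$ we have $H\equiv h(a)$, so $H-h\le\si H\int_a^xy$. By Fubini's theorem,
$$\int_a^b\rho\,(H-h)\le\si H\int_a^byN\le\frac\si2\int_a^b\rho H .$$
Summing over the components gives
\begin{equation}\label{mean}
2\int\rho h\ge(2-\si)\int\rho H>0 .
\end{equation}

\emph{Step 2: the tail.} The ratio $\rho/P$ decreases and $h$ changes sign only at $x_0$. Hence
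\begin{equation}\label{tail1}
\frac{P(x_0)}{\rho(x_0)}\int_{x_1}^\infty\rho hg^2\ge\int_{x_1}^\infty Phg^2\ge\int_{x_1}^\infty g'g^2\ge0 .
\end{equation}
For $x>x_1$ we have $0<g\le\int_{x_1}^xPh$, so $g^2\le\si y\int_{x_1}^xPh^2$ by the Cauchy-Schwarz inequality. Since $\int_x^\infty\rho y=\rho(x)/2$, it follows that
$$\int_{x_1}^\infty\rho g^2\le\frac\si2\int_{x_1}^\infty\rho Ph^2\le\frac\si4\int_{x_1}^\infty\si\rho qh^2 .$$
Testing $\D h=F$ with $\rho h$ gives $\int_{x_1}^\infty\rho Fh=\int_{x_1}^\infty\rho(\si qh^2-g^2)$. As $H$ is constant on $[x_1,\infty)$, we obtain
\begin{equation}\label{tail2}
\int_{x_1}^\infty\si\rho qh^3\le\int_{x_1}^\infty\si\rho qh^2H\le\frac4{4-\si}\int_{x_1}^\infty\rho FhH .
\end{equation}

\emph{Step 3: a correlation inequality.} Write $\E f=\int\rho f/\int\rho$. We use the following elementary fact three times. If a function has integral zero and changes sign at most once, from $+$ to $-$, then its integral against a nondecreasing function is nonpositive.

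Regard $N/N(0)$ as a function $S$ of $w$, extended by zero. The derivative of $S^{\si/2}$ is a negative multiple of $(\rho/N)^{1-\si/2}$, and $\rho/N$ is nondecreasing because $N\le\rho/(2y)$. So $S^{\si/2}$ is concave on its support. Choose $L$ so that $S_0(s)=(1-s/L)_+^{2/\si}$ has the same integral as $S$, namely $\E w$. The fact applies to $S-S_0$ and gives the classical Berwald-type bound
$$\E w^2=2\int sS\,ds\le2\int sS_0\,ds=\frac{2+\si}{1+\si}(\E w)^2 .$$
Now assume $\E(Fh)=1$. By Lemma \ref{shape}(a), the fact applies to $Fh-w/\E w$ and to $H-w\,\E H/\E w$. Therefore
\begin{equation}\label{corr}
\E(FhH)\le\frac{\E(wH)}{\E w}\le\frac{\E w^2}{(\E w)^2}\,\E H\le\frac{2+\si}{1+\si}\,\E H .
\end{equation}

\emph{Step 4: conclusion.} On $[0,x_1]$ we have $0<h\le H$, and testing $\D h=F$ with $\rho h^2$ gives $\int_0^{x_1}\si\rho qh^3=\int_0^{x_1}\rho(Fh^2+2hg^2)$. We add \eqref{tail2} and apply \eqref{corr}. Since $\frac{4(2+\si)}{(4-\si)(1+\si)}\le\frac83$ for $0\le\si\le2$, the result is
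$$\int\si\rho qh^3\le2\int_0^{x_1}\rho hg^2+\frac83\int\rho H .$$
Finally, $\frac\theta2P=-\frac16(2-\si)\si q$. By \eqref{tail1} and \eqref{mean},
\[
\int\rho h\Big(1+g^2+\frac\theta2Ph^2\Big)\ge\int\rho h-\frac49(2-\si)\int\rho H\ge\frac19\int\rho h.\qedhere
\]
\end{proof}

\subsection{The threshold}\label{thr}

Part (ii) of Theorem \ref{main} follows from Lemma \ref{branch}, the formulas \eqref{I1} and \eqref{I2}, and Lemmas \ref{high} and \ref{low} with $F=A$. In particular, $I'$ has at most one zero in $(0,\omax)$. Since $I>0$ and $I\to0$ at $\omax$, there is $\om_*\in[0,\omax)$ with
\begin{equation}\label{signs}
I'>0\ \text{ on }(0,\om_*),\qquad I'<0\ \text{ on }(\om_*,\omax).
\end{equation}

We next prove (iv). Set
$$B(F_1,F_2)=\int\rho F_1\D^{-1}F_2,\qquad m_F(x)=\int_0^x\rho\,\D^{-1}F .$$
The form $B$ is symmetric, and $I'=4(\int\rho-B(A,A))$. For admissible $F$, Lemmas \ref{shape}--\ref{low} show that $m_F$ first increases and then decreases to a nonnegative limit. Taking $F=W+\delta$ and $\delta\downarrow0$, we see that $m_W$ is nonnegative and quasi-concave. If $m_W(x)=0$ at some $x>0$, then $m_W$ vanishes identically on one side of $x$, which forces $W(x)=0$. Hence
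$$B(1,W)\ge0,\qquad B(W,W)=-\int W'm_W>0 .$$

At $\om=0$ this gives $0<\be_*<\infty$ and $I'(0)=2\|\vp_0\|^2(1-\be^2/\be_*^2)$. By \eqref{signs}, $\om_*>0$ for $\be<\be_*$ and $\om_*=0$ for $\be>\be_*$. At $\be=\be_*$, continuity in $\be$ gives $I'\le0$ on the whole branch, so again $\om_*=0$.

It remains to bound $\om_*$. Let $h=\D^{-1}1$. Since $w$ is concave, $\rho h/x$ decreases on $(0,x_0)$, so $m_1\ge\frac12xm_1'$ there. The same holds for $x\ge x_0$, where $m_1\ge0\ge m_1'$. The scaling function $\psi=\frac1\si-\frac12xy$ satisfies $\D\psi=V+\frac12xV'$. Therefore
\begin{align*}
\Big(\frac1\si-\frac14\Big)\int\rho=\int\rho\psi&=\int m_1'\Big(V+\frac x2V'\Big)\\
&=(1-\om^2)B(1,1)-\int V'\Big(m_1-\frac x2m_1'\Big)\le(1-\om^2)B(1,1).
\end{align*}
If $4\om^2\ge\si$, this yields $B(A,A)>4\om^2B(1,1)\ge\int\rho$, that is, $I'(\om)<0$. This proves (iv).

\subsection{Spectral and orbital stability}\label{dyn}

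The spectral statements in (i) and (iii) follow from Lemmas \ref{count} and \ref{branch}, Theorem \ref{old} and \eqref{signs}. The orbital statements then follow from the three claims below, which hold for every $p>1$.

Equation \eqref{kg} is locally well posed in $H^1\times L^2$, and it conserves
$$\mathcal E=\int_\R\frac{|u_t|^2+|u_x|^2+|u|^2}2-\frac{|u|^{p+1}}{p+1},\qquad Q=\int_\R\Im(\bar uu_t)+\frac\be2W|u|^2 .$$
On a standing wave, $Q=I/2$.

\smallskip
\emph{Claim 1: spectral instability implies orbital instability.} Write $u=e^{i\om t}(\vp+v)$ and $U=(v,v_t)$. Then $U_t=\mathcal LU+O(\|U\|^{1+\kappa})$ in $H^1\times L^2$, with $\kappa=\min(1,\si)$. In an equivalent norm, $\mathcal L$ is a skew-adjoint operator plus a compact one. So $e^{t\mathcal L}$ is a compact perturbation of a unitary group, and its growth bound is the largest unstable eigenvalue $\la$, which is real by Lemma \ref{count}.

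Take $U(0)=\delta\Psi$, where $\Psi$ is a corresponding eigenvector. Duhamel's formula gives $U=\delta e^{\la t}\Psi+O((\delta e^{\la t})^{1+\kappa})$ until $\delta e^{\la t}$ reaches a small fixed value. The tangent to the orbit lies in $\ker\mathcal L$, so $\Psi$ is not parallel to it. Hence the solution leaves a fixed neighborhood of the orbit.

\smallskip
\emph{Claim 2: if $0<\om<\omax$ and $I'(\om)<0$, the wave is orbitally stable.} We have $\int_\R\vp^p\p_\om\vp=-I/\si\ne0$. So near the orbit the implicit function theorem gives a phase $\vartheta(t)$ and a frequency $\nu(t)$ such that
$$z:=e^{-i\vartheta}u=\vp_\nu+\varepsilon,\qquad \int_\R\vp_\nu^p\,\varepsilon=0 .$$
Put $\eta=e^{-i\vartheta}(u_t-i\nu u)$ and $M^2=\|\varepsilon\|_{H^1}^2+\|\eta\|^2$. Then $\mathcal E-\nu Q=\frac12\|\eta\|^2+S_\nu(z)$, where
$$S_\nu(z)=\int_\R\frac{|z'|^2+V_\nu|z|^2}2-\frac{|z|^{p+1}}{p+1},\qquad \frac{d}{d\nu}S_\nu(\vp_\nu)=-\frac12I(\nu).$$
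Both $L_\pm$ are coercive on $\{\vp^p\}^\perp$. For $L_+$ this follows from Lemma \ref{branch}(b) and $\dpr{L_+^{-1}\vp^p}{\vp^p}<0$. With $\Gamma(\nu)=\frac12\int_\om^\nu(I(\om)-I(s))\,ds$, we obtain
\begin{equation}\label{lyap}
cM^2+\Gamma(\nu)\le\big[\mathcal E-\om Q-S_\om(\vp_\om)\big]-(\nu-\om)\big[Q-\tfrac12I(\om)\big].
\end{equation}
Both brackets are conserved and vanish on the orbit. Since $\Gamma(\nu)\ge c(\nu-\om)^2$, the claim follows.

\smallskip
\emph{Claim 3: if $0<\om<\omax$, $I'(\om)=0$ and $I''(\om)<0$, the wave is orbitally unstable.} Now $\Gamma(\nu)\sim c(\nu-\om)^3$ with $c>0$. For $\nu_0$ slightly below $\om$, take the data $(\vp_{\nu_0},i(\nu_0+s)\vp_{\nu_0})$, where $s=O((\om-\nu_0)^2)$ is chosen so that $Q=\frac12I(\om)$. The first bracket in \eqref{lyap} equals $\Gamma(\nu_0)+O(s^2)=:-\delta<0$. If the solution stays in a small fixed neighborhood of the orbit, then for all $t\ge0$,
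\begin{equation}\label{trap}
cM^2+\delta\le C(\om-\nu)^3 .
\end{equation}

With $\xi=\dot\vartheta-\nu$, equation \eqref{kg} becomes
$$z_t=\eta-i\xi z,\qquad \eta_t=-i(A_\nu+\xi)\eta-S_\nu'(z)-i\dot\nu z .$$
Differentiating the orthogonality condition gives $|\xi|+|\dot\nu|\le CM$. Let $\chi=\p_\nu\vp_\nu$, so that $L_+\chi=A_\nu\vp_\nu$, and define
$$\mathcal V=\int_\R\chi\,\Re\eta-(A_\nu\chi+\vp_\nu)\,\Im z .$$
The nonlinear remainder in $S_\nu'(z)$ is $O(|\varepsilon|^2)$ if $p\ge2$, and $O(\vp_\nu^{p-2}|\varepsilon|^2)$ if $p<2$. By Lemma \ref{branch}(c), $\chi\vp_\nu^{p-2}$ is bounded, so in both cases the remainder contributes $O(M^2)$ to $\dot{\mathcal V}$. Hence
\begin{align*}
\dot{\mathcal V}&=-\int_\R(\vp_\nu\Im\eta+A_\nu\vp_\nu\Re\varepsilon)+\tfrac12\xi I'(\nu)+O(M^2)\\
&=\tfrac12\big(I(\nu)-I(\om)\big)+O\big(M(\om-\nu)+M^2\big).
\end{align*}
The second line uses $\frac12I(\om)=Q=\int_\R\Im(\bar z\eta)+\frac12A_\nu|z|^2$. By \eqref{trap}, the error is $O((\om-\nu)^{5/2})$. So $\dot{\mathcal V}\le-c(\om-\nu)^2\le-c'\delta^{2/3}$ for all $t\geq 0$. But $\mathcal V$ is bounded near the orbit. This contradiction proves Claim 3 and completes the proof of Theorem \ref{main}. \qed

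\section{Examples}

\subsection{The Gaussian and $\operatorname{sech}^2$ cases}

For $p=3$ and $W=ae^{-bx^2}$, Theorem \ref{main} shows that $I$ is strictly concave and $\om_*<1/\sqrt2$ for all $a,b,\be>0$. This agrees with the graph computed in \cite{DKSS} for $(a,b,\be)=(0.1,1,0.06)$, whose maximum lies in $(0.705,0.706)$.

For $W=\operatorname{sech}^2(\si x/2)$, the critical coupling is elementary. We have $\vp_0^\si=\frac{p+1}2W$, so $L_+^{-1}[W\vp_0]=-\frac2{p^2-1}\vp_0$. Also $\int_\R W\vp_0^2=\frac4{p+3}\|\vp_0\|^2$. Therefore
$$\be_*^2=\tfrac18(p^2-1)(p+3).$$
All waves of positive frequency are orbitally stable exactly when $\be\ge\sqrt6$ in the cubic case, and exactly when $\be\ge\sqrt{24}$ in the quintic case.

\subsection{The case of small $\be$ in higher dimensions}

For radial $W$ and small $\be$ of the unfavorable sign, \cite{DKSS} finds $n(L_+)=d+1$ and conjectures generic instability. Lemma \ref{count} gives at least $d$ positive eigenvalues in that situation, with no genericity assumption.

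\subsection{The case $5<p\le9$}

Above $p=5$, stability can be lost and then regained, even for a bell-shaped $W$. Reversals of this kind were asked for in \cite{DKSS}.

\begin{theorem}\label{sharp}
For each $5<p\le9$ there are a bell-shaped $W$, a coupling $\be>0$ and frequencies $0<\om_1<\om_2<\om_3<\omax$ such that $\vp_{\om_1}$ and $\vp_{\om_3}$ are stable and $\vp_{\om_2}$ is unstable, both spectrally and orbitally.
\end{theorem}

\begin{proof}
All integrals in $x$ are now over $\R$. At $\om=0$, let $\chi=L_+^{-1}[W\vp_0]$ and
\begin{gather*}
B_1=-\int\vp_0\chi,\qquad B_2=-\int W\vp_0\chi,\\
B_3=-3\int W\chi^2-p(p-1)\int\vp_0^{p-2}\chi^3 .
\end{gather*}
Formulas \eqref{I1} and \eqref{I2}, together with the identity for $\int\rho Ah^2$, give
$$I'(0)=2\|\vp_0\|^2-2\be^2B_2,\qquad I''(0)=-12\be B_1-2\be^3B_3 .$$
We look for a bell-shaped $W$ with
\begin{equation}\label{want}
B_1<0,\qquad B_2>0,\qquad B_3<0 .
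\end{equation}

First take $W=1+2k\delta_0$, where $k>0$ and $\delta_0$ is the Dirac mass. The even positive solution of $-u''+Eu-2\zeta\delta_0u=u^p$ is given by
$$u^\si=\tfrac{p+1}2E\operatorname{sech}^2\Big(\tfrac\si2\sqrt E\,|x|+\operatorname{artanh}\tfrac{\zeta}{\sqrt E}\Big);$$
see \cite{CGOR}. Put $a=2/\si\in[\frac14,\frac12)$. The action of this solution is
$$\mathcal F(E,\zeta)=CE^{a+1/2}\int_{\zeta/\sqrt E}^1(1-t^2)^a\,dt,\qquad C>0,$$
and it satisfies $\p_E\mathcal F=\frac12\|u\|^2$ and $\p_\zeta\mathcal F=-u(0)^2$. Let $\p=-\p_E+k\p_\zeta$. At $(E,\zeta)=(1,0)$, the equation gives $\p u=\chi$ and $L_+\p^2u=2W\chi+p(p-1)\vp_0^{p-2}\chi^2$. Hence $B_1=-\p\,\p_E\mathcal F$, $B_2=\p^2\mathcal F$ and $B_3=\p^3\mathcal F$.

Set $f_0=\int_0^1(1-t^2)^adt$ and $k_0=(\frac14-a^2)f_0/(2a)>0$. Differentiating $\mathcal F$, we find
\begin{gather*}
B_1=Ca(k-2k_0),\qquad B_2=2Ca(k-k_0),\\
B_3=Ca\big(2k^3+3(1-a)k-(3-2a)k_0\big).
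\end{gather*}
By Jensen's inequality, $f_0\le(2/3)^a\le(2/3)^{1/4}$. So $2k_0^2\le\frac9{32}\sqrt{2/3}<\frac14\le a$. At $k=k_0$ we thus have $B_3=Cak_0(2k_0^2-a)<0$, and \eqref{want} holds for $k$ slightly larger than $k_0$.

Now let $W_n=e^{-x^2/n^2}+\frac{2kn}{\sqrt\pi}e^{-n^2x^2}$, which is bell-shaped. Then $W_n\vp_0\to W\vp_0$ in $H^{-1}$, so $\chi_n\to\chi$ in $H^1$ and each $B_j$ converges. Hence \eqref{want} holds for $W_n$ with $n$ large.

For this potential and $\be=\|\vp_0\|/\sqrt{B_2}$, we have $I'(0)=0<I''(0)$. So $I'(\om_2)>0$ at some small $\om_2>0$. A slight increase of $\be$ preserves this and makes $I'(0)<0$. Thus $I'(\om_1)<0$ for some $\om_1\in(0,\om_2)$. Since $I\to0$ at $\omax$, we also have $I'(\om_3)<0$ for some $\om_3>\om_2$. Lemma \ref{branch}, Theorem \ref{old} and Claims 1 and 2 finish the proof.
\end{proof}

\section{Conclusions and Future Challenges}

For bell-shaped potentials of any size and $1<p\le5$, we have replaced the conditional criterion of \cite{DKSS} by a classification of all positive standing waves with $0<|\om|<1$. It is governed by a single threshold and covers orbital as well as spectral stability. Theorem \ref{sharp} shows that the upper limit $p=5$ cannot be raised.

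The argument also applies to the Schr\"odinger profiles of \cite{MST}, for which $V=E-\be W$. The computation leading to \eqref{I2}, now with $h=\D^{-1}1$, gives $\p_E^2\|\vp\|^2=-24\int_0^\infty\rho h(g^2+\frac\theta2Ph^2)$. By Lemma \ref{high}, their mass is concave in $E$ for $3\le p\le5$.

Several questions remain. The computations in \cite{DKSS} suggest that $\om_*$ decreases with $\be$. We have shown only that it lies below its value for $W=0$ and vanishes exactly when $\be\ge\be_*$. We do not know whether reversals occur for every $p>9$. Finally, our estimates use the one-dimensional identities \eqref{basic} and the pure power, so higher dimensions and saturable nonlinearities will need further ideas.

\begin{thebibliography}{99}

\bibitem{BB} C. M. Bender and S. Boettcher, Real spectra in non-Hermitian Hamiltonians having $\mathcal{PT}$ symmetry, \emph{Phys. Rev. Lett.} 80 (1998), 5243--5246.

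\bibitem{BJK} J. Bronski, M. A. Johnson and T. Kapitula, An instability index theory for quadratic pencils and applications, arXiv:1207.3764.

\bibitem{CP} A. Comech and D. Pelinovsky, Purely nonlinear instability of standing waves with minimal energy, \emph{Comm. Pure Appl. Math.} 56 (2003), 1565--1607.

\bibitem{CGOR} E. Csobo, F. Genoud, M. Ohta and J. Royer, Stability of standing waves for a nonlinear Klein-Gordon equation with delta potentials, arXiv:1810.04874.

\bibitem{DKSS} A. Demirkaya, P. G. Kevrekidis, M. Stanislavova and A. Stefanov, Spectral stability analysis for standing waves of a perturbed Klein-Gordon equation, arXiv:1409.7095.

\bibitem{FIK} N. Fukaya, M. Ikeda and H. Kikuchi, Stability of standing waves for all frequencies to nonlinear Schr\"odinger equations with potentials in one dimension, arXiv:2509.23016.

\bibitem{GLS} M. Ghimenti, S. Le Coz and M. Squassina, On the stability of standing waves of Klein-Gordon equations in a semiclassical regime, \emph{Discrete Contin. Dyn. Syst.} 33 (2013), 2389--2401.

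\bibitem{GSS} M. Grillakis, J. Shatah and W. Strauss, Stability theory of solitary waves in the presence of symmetry, I and II, \emph{J. Funct. Anal.} 74 (1987), 160--197, and 94 (1990), 308--348.

\bibitem{LZ} Z. Lin and C. Zeng, Instability, index theorem, and exponential trichotomy for linear Hamiltonian PDEs, arXiv:1703.04016.

\bibitem{MST} J. B. McLeod, C. A. Stuart and W. C. Troy, Stability of standing waves for some nonlinear Schr\"odinger equations, \emph{Differential Integral Equations} 16 (2003), 1025--1038.

\bibitem{St} C. A. Stuart, Uniqueness and stability of ground states for some nonlinear Schr\"odinger equations, \emph{J. Eur. Math. Soc.} 8 (2006), 399--414.

\bibitem{Wu} Y. Wu, Instability of the standing waves for the nonlinear Klein-Gordon equations in one dimension, \emph{Trans. Amer. Math. Soc.} 376 (2023), 4085--4103.

\end{thebibliography}

\end{document}
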